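\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bR}{\mathbf R}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Travelling and rotating vortices for gSQG]{A short construction of travelling and rotating vortices for the generalized surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<1$. Ao, D\'avila, del Pino, Musso and Wei showed that the equation
\[
\partial_t\theta+\nabla^\perp(-\Delta)^{-s}\theta\cdot\nabla\theta=0\quad\text{in }\R^2
\]
has $C^1$ travelling and rotating solutions that concentrate at a vortex pair, at a regular polygon, or at any nondegenerate relative equilibrium of point vortices. Their argument rests on the ground state of the fractional plasma problem and on its nondegeneracy. We give a short proof of all these existence theorems that uses no ground state. The building block is a freely chosen radial bump function. Its linearized operator may have a radial kernel, but the corresponding Lagrange multipliers only change the relation between $\theta$ and the stream function, so they need not vanish. The solutions we obtain are $C^\infty$.
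\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the generalized surface quasi-geostrophic equation
\begin{equation}\label{gsqg}
\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=0 &&\text{in }\R^2\times\R,\\
&u=\nabla^\perp\psi,\quad \psi=(-\Delta)^{-s}\theta=G*\theta &&\text{in }\R^2\times\R .
\end{aligned}
\right.
\end{equation}
Here $0<s<1$, $(a_1,a_2)^\perp=(a_2,-a_1)$, and
\[
G(x)=\frac{c_s}{|x|^{2-2s}},\qquad c_s=\frac{\Gamma(1-s)}{4^s\pi\Gamma(s)} .
\]
One recovers the SQG equation of \cite{CMT} for $s=\frac12$ and, formally, the planar Euler equation for $s=1$.

If $\theta$ is concentrated at $k\ge2$ points $\xi_j(t)$, with intensities $m_j\ne0$, the points are expected to move according to
\begin{equation}\label{pv}
\dot\xi_j=\sum_{i\ne j}m_i\nabla^\perp G(\xi_j-\xi_i),\qquad j=1,\dots,k;
\end{equation}
see \cite{Ros}. We are interested in the rigid motions $\xi_j=b_j+cte_2$ and $\xi_j=Q_{\alpha t}b_j$, where $Q_{\alpha t}$ is the counterclockwise rotation by the angle $\alpha t$. To treat them together, put
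\[
\begin{aligned}
P(x)&=cx_1, & X(x)&=e_2 &&\text{in the travelling case},\\
P(x)&=\tfrac\alpha2|x|^2, & X(x)&=x^\perp &&\text{in the rotating case},
\end{aligned}
\]
so that $X\cdot\nabla P=0$. Such a motion solves \eqref{pv} exactly when $\bb=(b_1,\dots,b_k)$, a $k$-tuple of distinct points, is a critical point of
\begin{equation}\label{KR}
\W(\bb)=\sum_{j}m_jP(b_j)+\sum_{i<j}m_im_jG(b_i-b_j).
\end{equation}
The basic travelling example is the vortex pair
\begin{equation}\label{pair}
b^0_1=-b^0_2=de_1,\qquad m_1=-m_2=m,\qquad c=-\frac{\Gamma(2-s)}{4\pi\Gamma(s)}\,\frac{m}{d^{3-2s}} .
\end{equation}
The basic rotating example is the regular polygon
\begin{equation}\label{polygon}
b^0_j=\rho e^{2\pi ij/k},\quad m_j=m,\quad
\alpha=\frac{\Gamma(2-s)}{2^{s+1}\pi\Gamma(s)}\,\frac{m}{\rho^{4-2s}}\sum_{l=1}^{k-1}\Big(1-\cos\frac{2\pi l}{k}\Big)^{s-1}.
\end{equation}
In both, $m\neq0$ and $d,\rho>0$ are arbitrary.\footnote{In the arXiv version of \cite{ADPMW}, the power of $\rho$ in \eqref{polygon} and the constant in front of the second sum in \eqref{KR} are printed differently. We use the values dictated by the system \eqref{pv}, which is the same there.}

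\subsection{Main results}

The function $\theta=\Theta(x-cte_2)$, respectively $\theta=\Theta(Q_{-\alpha t}x)$, solves \eqref{gsqg} if and only if
\begin{equation}\label{steady}
\nabla^\perp(\Psi+P)\cdot\nabla\Theta=0,\qquad \Psi=G*\Theta .
\end{equation}
We say that a family $\Theta_\ve\in C_c^\infty(\R^2)$, defined for all small $\ve>0$, \emph{desingularizes} a critical point $\bb^0$ of $\W$ if each $\Theta_\ve$ solves \eqref{steady}, with the same $c$ or $\alpha$, and
\begin{equation}\label{conc}
\supp\Theta_\ve\subset\bigcup_{j=1}^kB_{C\ve}(b_j^0),\qquad
\Theta_\ve\rightharpoonup\sum_{j=1}^km_j\delta_{b_j^0}\quad\text{as }\ve\to0,
\end{equation}
where $C$ is independent of $\ve$ and the convergence is that of measures.

The next two statements, with $C^1$ in place of $C^\infty$, are the main results of Ao, D\'avila, del Pino, Musso and Wei \cite[Theorems 1.1 and 1.2]{ADPMW}.

\begin{theorem}\label{thm-pair}
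For every $0<s<1$, the travelling pair \eqref{pair} is desingularized by a family $\Theta_\ve$ that is odd in $x_1$ and even in $x_2$.
\end{theorem}

\begin{theorem}\label{thm-polygon}
For every $0<s<1$ and $k\ge2$, the rotating polygon \eqref{polygon} is desingularized by a family $\Theta_\ve$ that has the symmetries of the polygon.
\end{theorem}

Earlier, Gravejat and Smets \cite{GS} had found smooth travelling waves for $s=\frac12$ by a variational method. Variational constructions of concentrated pairs and polygons were later given in \cite{GGS,CQZZ,CLQ}. There one must produce a maximizer and then localize its support. For vortex patches, desingularization by the implicit function theorem is carried out on the contour equation in \cite{HM,Gar,HW}. For the Euler equation, Long, Wang and Zeng \cite{LWZ} obtain Lipschitz vortices by the implicit function theorem as well.

\subsection{Extensions}

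Call $(Q,\chi,\sigma)$ a \emph{symmetry} if $Q\in O(2)$, $\chi=\pm1$, $\sigma$ is a permutation of $\{1,\dots,k\}$, and
\[
P\circ Q=\chi P,\qquad m_{\sigma(j)}=\chi m_j\quad\text{for all }j .
\]
A set $\Sigma$ of symmetries determines the linear space
\[
S_\Sigma=\{\bb\in\R^{2k}:\ b_{\sigma(j)}=Qb_j\ \text{ for all $j$ and all }(Q,\chi,\sigma)\in\Sigma\}.
\]

\begin{theorem}\label{thm-sym}
Let $\bb^0\in S_\Sigma$ be a critical point of $\W$ such that $D^2\W(\bb^0)$ is injective on $S_\Sigma$. Then $\bb^0$ is desingularized by a family with $\Theta_\ve\circ Q=\chi\Theta_\ve$ for all $(Q,\chi,\sigma)\in\Sigma$.
\end{theorem}

The nondegenerate symmetric arrays of \cite[Theorem 1.3]{ADPMW} are a special case. There $P=cx_1$, $m_j=\pm1$, and $\Sigma$ consists of the reflection in the $x_2$-axis, with $\chi=-1$, and the reflection in the $x_1$-axis, with $\chi=1$.

In the absence of symmetries, $D^2\W$ has a kernel at every critical point, because $\W$ is invariant under the flow of $X$. The following result contains \cite[Theorems 1.4 and 1.5]{ADPMW}.

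\begin{theorem}\label{thm-general}
In the travelling or the rotating case, let $\bb^0$ be a critical point of $\W$ at which $D^2\W$ has a one-dimensional kernel. Then some family $\Theta_\ve$ desingularizes $\bb^0$.
\end{theorem}

\subsection{The choice of the building block}

In \cite{ADPMW} each vortex is modelled on the ground state of $(-\Delta)^sW=(W-1)_+^\gamma$, whose existence and uniqueness come from \cite{CGHMV}. The radial kernel of its linearization is excluded by means of the extension problem and the monotonicity formula of \cite{FLS}. A Lyapunov--Schmidt reduction in weighted norms and an expansion of the reduced equation then give the solutions.

Equation \eqref{steady}, however, does not prescribe any nonlinearity, and we use this freedom twice. First, we choose the profile and read off the nonlinearity from it. Let $B$ be the open unit disc, and fix any
\begin{equation}\label{omega}
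\omega\in C_c^\infty(B)\ \text{ radial, nonincreasing in $|y|$, constant near $0$, with }\textstyle\int\omega=1 .
\end{equation}
Then $\omega=f(G*\omega)$ for a smooth $f$, and no existence theory is needed. Second, we do not try to exclude a radial kernel. A vortex in a weak external potential $g$ is obtained from
\begin{equation}\label{key}
v+h(v)+a\cdot y=G*f(v)+g\quad\text{in }B,
\end{equation}
where the unknowns are the function $v$, a vector $a$ and a polynomial $h$. The polynomial compensates for the radial kernel. It need not vanish, since the scalar $f(v)$ and the stream function $v+h(v)$ have parallel gradients whatever $h$ is. Only $a$ must be removed, and an exact identity shows that it is proportional to the force on the vortex.

Apart from a routine bootstrap from $C^1$ to $C^\infty$, the only tools are the inverse and implicit function theorems, the Fredholm alternative, and the theorems of Arzel\`a--Ascoli and Weierstrass. In all four theorems the rescaled vortices lie within $O(\ve^{3-2s})$ of the chosen $\omega$ in $C^1$. The power law and the radial nondegeneracy of $W$ belong to the method of \cite{ADPMW}, not to the statements above, and we neither use nor reprove them.

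Several ingredients have precedents. The overall scheme of gluing radial cores and then adjusting their centres is that of \cite{ADPMW} and, for the Euler equation, of \cite{CLW,LWZ}. Castro, C\'ordoba and G\'omez-Serrano \cite{CCG} perturb a chosen radial profile to construct smooth rotating SQG solutions. Coti Zelati, Elgindi and Widmayer \cite{CEW} adjust the coefficients of a polynomial nonlinearity to satisfy solvability conditions near the Kolmogorov flow; this is the closest antecedent of \eqref{key} that we know. Proposition~\ref{prop-kernel} is the Perron--Frobenius argument for odd functions, as in \cite{FL}, applied to all reflections, as in \cite{FW}. Discarding a redundant equation by a conservation identity, as we do for Theorem~\ref{thm-general}, is done for patches in \cite{HW}.

\medskip
Section~\ref{sec-scheme} introduces a relaxed form of \eqref{steady}, and Section~\ref{sec-block} studies the linearization at $\omega$. Theorem~\ref{thm-pair} is deduced in Section~\ref{sec-pair} from two propositions, which are proved in Section~\ref{sec-props}. Section~\ref{sec-rest} contains the proofs of the other theorems.

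\section{A relaxed equation for concentrated solutions}\label{sec-scheme}

We seek $\Theta$ in the form
\begin{equation}\label{ansatz}
\Theta=\sum_{j=1}^k\Theta_j,\qquad \Theta_j(x)=\frac{m_j}{\ve^2}\,\omega_j\Big(\frac{x-b_j}{\ve}\Big),
\end{equation}
where each $\omega_j\in C^1_c(B)$ is nonnegative and not identically zero, and the discs $D_j=B_\ve(b_j)$ have disjoint closures. Since $G\in L^1_{\rm loc}$, the function $\Psi=G*\Theta$ is $C^1$. We have $\Psi+P=G*\Theta_j+H_j$, where
\begin{equation}\label{H}
H_j(x)=P(x)+\sum_{i\ne j}m_i\int_BG(x-b_i-\ve z)\,\omega_i(z)\,dz
\end{equation}
is the external potential felt by the $j$-th vortex. The force on this vortex is
\begin{equation}\label{R}
R_j=\int\Theta_j\nabla H_j\,dx=m_j\int_B\omega_j(y)\,(\nabla H_j)(b_j+\ve y)\,dy .
\end{equation}
We shall first solve the relaxed equation
\begin{equation}\label{relaxed}
\Theta_j=F_j(\Psi+P-A_j\cdot x)\quad\text{in }D_j,\qquad j=1,\dots,k,
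\end{equation}
in which $F_j\in C^\infty(\R)$ and $A_j\in\R^2$ are free.

\begin{lemma}\label{lem-force}
Assume \eqref{relaxed}, and let $\bar b_j\in D_j$ be the centre of mass of $\Theta_j$. Then $\Theta\in C_c^\infty(\R^2)$ and
\begin{equation}\label{noether}
\sum_{j=1}^kR_j\cdot X(\bar b_j)=0 .
\end{equation}
If $R_1=\dots=R_k=0$, then $\Theta$ solves \eqref{steady}.
\end{lemma}

\begin{proof}
Let $Y$ be a constant vector field or $Y=x^\perp$. The operator $Y\cdot\nabla$ is antisymmetric and commutes with the symmetric operator $G*{}$. Hence
\begin{equation}\label{self}
\int\vartheta\;Y\cdot\nabla(G*\vartheta)\,dx=0\qquad\text{for all }\vartheta\in C^1_c(\R^2).
\end{equation}
Put $w=\Psi+P-A_j\cdot x$ and let $\mathcal F'=F_j$. In $D_j$ we have $\Theta_j\nabla w=\nabla(\mathcal F(w))$, so $\mathcal F(w)$ is constant near $\partial D_j$. As $\operatorname{div}Y=0$, it follows that $\int\Theta_j\,Y\cdot\nabla w=0$. Since $Y$ is affine, this reads
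\begin{equation}\label{Y}
\int\Theta_j\,Y\cdot\nabla(\Psi+P)\,dx=\Big(\int\Theta_j\Big)A_j\cdot Y(\bar b_j).
\end{equation}
For constant $Y$ the left side is $R_j\cdot Y$, by \eqref{self} with $\vartheta=\Theta_j$. Therefore
\[
R_j=\Big(\int\Theta_j\Big)A_j .
\]
If all $R_j$ vanish, then so do all $A_j$, and \eqref{relaxed} implies \eqref{steady}. Next take $Y=X$ in \eqref{Y} and sum over $j$. The left sides add up to zero, by \eqref{self} with $\vartheta=\Theta$ and because $X\cdot\nabla P=0$. This is \eqref{noether}.

It remains to prove smoothness. If $\Theta\in H^r$ with $r\ge1$, as is the case for $r=1$, then $\Psi\in H^{r+2s}_{\rm loc}$ by the Fourier transform. Composition with a smooth function preserves $H^{r'}_{\rm loc}\cap L^\infty_{\rm loc}$ for every $r'>0$ \cite[Chapter 2]{BCD}. So \eqref{relaxed} gives $\Theta\in H^{r+2s}$, and we iterate.
\end{proof}

\section{The linearization at the building block}\label{sec-block}

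Let $\omega$ be as in \eqref{omega}, with support $\overline{B_{r_0}(0)}$, $r_0<1$. The potential $U=G*\omega$ is smooth and radial.

For a unit vector $e$, write $\Pi_e=\{y\cdot e>0\}$ and $y^e=y-2(y\cdot e)e$. If $\vartheta\in C_c(\R^2)$ satisfies $\vartheta(y^e)=-\vartheta(y)$, then
\begin{equation}\label{odd}
G*\vartheta(x)=\int_{\Pi_e}G_e(x,y)\vartheta(y)\,dy,\qquad G_e(x,y)=G(x-y)-G(x-y^e).
\end{equation}
The kernel $G_e$ is symmetric, and it is positive on $\Pi_e\times\Pi_e$, because $|x-y^e|^2=|x-y|^2+4(x\cdot e)(y\cdot e)$. The choice $\vartheta=-\partial_e\omega$, which is nonnegative and not identically zero in $\Pi_e$, gives
\[
z_e:=-\partial_eU>0\quad\text{in }\Pi_e .
\]
Thus $U'(r)<0$ for all $r>0$, and the relation $\omega=f(U)$ defines a smooth nondecreasing function $f$ on $(0,U(0))$. It is constant near both endpoints, and we extend it by these constants. Then $f\in C^\infty(\R)$, $f\ge0$, and $f=0$ on $(-\infty,U(r_0)]$.

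We work in $E=C^1(\overline B)$, with the norm $\sup|\phi|+\sup|\nabla\phi|$. Set
\[
V=f'(U),\qquad L\phi=\phi-G*(V\phi),\qquad \langle\phi,\zeta\rangle=\int_BV\phi\zeta\,dy .
\]
Note that $0\le V\in C^\infty_c(B)$ and that $L$ is symmetric for $\langle\cdot,\cdot\rangle$. Translations are continuous in $L^1_{\rm loc}$, so convolution with $G$ takes bounded subsets of $L^\infty(B)$ to equicontinuous families on $\overline B$. Applying this to $V\phi$ and $\nabla(V\phi)$, we see that $I-L$ is compact on $E$. Hence $L$ is Fredholm of index zero.

Let $N=\ker L$, and let $N_0$ be the space of radial elements of $N$. If $\zeta\in N$ and $V\zeta=0$, then $\zeta=G*(V\zeta)=0$. So $\langle\cdot,\cdot\rangle$ is positive definite on $N$. From $V\nabla U=\nabla\omega$ we get
\begin{equation}\label{pairing}
\partial_iU\in N,\qquad \langle\partial_iU,y_l\rangle=\int y_l\,\partial_i\omega\,dy=-\delta_{il}.
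\end{equation}

\begin{proposition}\label{prop-kernel}
$N=N_0\oplus\operatorname{span}\{\partial_1U,\partial_2U\}$.
\end{proposition}

\begin{proof}
In view of \eqref{pairing}, it suffices to show that any $\zeta\in N$ with $\langle\zeta,y_1\rangle=\langle\zeta,y_2\rangle=0$ is radial. Fix $e$ and put $w(y)=\zeta(y)-\zeta(y^e)$. Then $w\in N$, $w$ is odd under the reflection, and $\langle w,y\cdot e\rangle=0$. On the half disc $D=B\cap\Pi_e$ define
\[
K\phi(x)=\int_DG_e(x,y)V(y)\phi(y)\,dy .
\]
By \eqref{odd}, $Kw=w$ and $Kz_e=z_e$. If $Vw$ took both signs in $D$, we would have $|w|<K|w|$ throughout $D$, and so
\[
\int_DVz_e|w|<\int_DVz_e\,K|w|=\int_DV|w|\,Kz_e=\int_DVz_e|w| ,
\]
which is absurd. Thus $Vw$ has one sign in $D$. Since $\int_DVw\,(y\cdot e)=\frac12\langle w,y\cdot e\rangle=0$, we get $Vw=0$, and hence $w=0$. So $\zeta$ is invariant under every reflection, which means that it is radial.
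\end{proof}

We do not need to know whether $N_0$ is trivial. Let $N^\perp=\{\phi\in E:\langle\phi,\zeta\rangle=0\text{ for all }\zeta\in N\}$.

\begin{lemma}\label{lem-iso}
There is a finite-dimensional space $\mathcal Z$ of polynomials in one variable such that
\[
\mathcal L:N^\perp\times\mathcal Z\times\R^2\to E,\qquad \mathcal L(\phi,h,a)=L\phi+h(U)+a\cdot y,
\]
is an isomorphism.
\end{lemma}

\begin{proof}
We have $E=N\oplus N^\perp$. The range of $L$ lies in $N^\perp$ by symmetry, and both spaces have codimension $\dim N$. So $L$ is an automorphism of $N^\perp$. It therefore suffices to choose $\mathcal Z$ so that
\begin{equation}\label{dual}
(h,a)\mapsto\langle h(U)+a\cdot y,\,\cdot\,\rangle
\end{equation}
is a bijection from $\mathcal Z\times\R^2$ onto the dual space $N^*$.

Since $U$ is strictly decreasing in $|y|$, the Weierstrass theorem shows that polynomials in $U$ are uniformly dense among the continuous radial functions on $\overline B$. Hence an element $\zeta\in N_0$ orthogonal to all powers $U^n$, $n\ge0$, satisfies $\langle\zeta,\zeta\rangle=0$ and vanishes. In other words, the functionals $\langle U^n,\cdot\,\rangle$ span $N_0^*$. Extract a basis from them, and let $\mathcal Z$ be the span of the corresponding monomials.

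By parity, $h(U)$ is orthogonal to each $\partial_iU$, and $a\cdot y$ is orthogonal to $N_0$. So \eqref{dual} is block diagonal for the splitting in Proposition~\ref{prop-kernel}. One block is invertible by the choice of $\mathcal Z$, and the other by \eqref{pairing}.
\end{proof}

\section{The travelling pair: proof of Theorem~\ref{thm-pair}}\label{sec-pair}

The two propositions of this section apply to any configuration, travelling or rotating. The first concerns a single vortex in a weak external potential $g$.

\begin{proposition}\label{prop-one}
There are a ball $\mathcal O\subset E$ centred at $0$ and a $C^1$ map $g\mapsto\omega[g]$ from $\mathcal O$ to $E$, with $\omega[0]=\omega$, such that for all $g\in\mathcal O$:
\begin{itemize}
\item[(i)] $\omega[g]$ belongs to $C^1_c(B)$, is nonnegative and is not identically zero;
\item[(ii)] $\omega[g]=F(G*\omega[g]+g-a\cdot y)$ in $B$, for some $F\in C^\infty(\R)$ and $a\in\R^2$ depending on $g$;
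\item[(iii)] $\omega[g\circ Q]=\omega[g]\circ Q$ for every $Q\in O(2)$.
\end{itemize}
\end{proposition}

The second couples $k$ such vortices. Observe that \eqref{H} and the last expression in \eqref{R} also make sense for $\ve\le0$.

\begin{proposition}\label{prop-many}
Let $b_1^0,\dots,b_k^0$ be distinct. For $(\ve,\bb)$ near $(0,\bb^0)$ in $\R\times\R^{2k}$ there are $g_1,\dots,g_k\in\mathcal O$ such that the functions $\omega_j=\omega[g_j]$ have the following properties.
\begin{itemize}
\item[(i)] $\|\omega_j-\omega\|_E\le C|\ve|^{3-2s}$, and for $\ve>0$ the function \eqref{ansatz} satisfies \eqref{relaxed}.
\item[(ii)] The force $\bR(\ve,\bb)=(R_1,\dots,R_k)$ is a $C^1$ function of $(\ve,\bb)$, and $\bR(0,\bb)=\nabla\W(\bb)$.
\item[(iii)] If $\bb\in S_\Sigma$, then $\bR(\ve,\bb)\in S_\Sigma$, and for $\ve>0$ we have $\Theta\circ Q=\chi\Theta$ for all $(Q,\chi,\sigma)\in\Sigma$.
\end{itemize}
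\end{proposition}

Both are proved in Section~\ref{sec-props}. Together with Lemma~\ref{lem-force} they reduce the problem to finite dimensions. Indeed, suppose that for all small $\ve>0$ we can solve
\begin{equation}\label{reduced}
\bR(\ve,\bb(\ve))=0,\qquad \bb(\ve)=\bb^0+O(\ve).
\end{equation}
Then \eqref{ansatz} is a smooth solution of \eqref{steady}. It is supported in the discs $B_\ve(b_j(\ve))\subset B_{C\ve}(b_j^0)$, each $\Theta_j$ has one sign, and $\int\Theta_j\to m_j$. So \eqref{conc} holds, and these solutions desingularize $\bb^0$.

\begin{proof}[Proof of Theorem~\ref{thm-pair}]
Let $\Sigma$ consist of the reflection $x_1\mapsto-x_1$, which has $\chi=-1$ and exchanges the two indices, and the reflection $x_2\mapsto-x_2$, which has $\chi=1$ and fixes them. Then $S_\Sigma$ is the line of points $\bb=(te_1,-te_1)$. On this line, Proposition~\ref{prop-many} gives $R_1=-R_2=r(\ve,t)e_1$, where $r$ is $C^1$ near $(0,d)$ and
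\[
r(0,t)=m\Big(c+\frac{\Gamma(2-s)}{4\pi\Gamma(s)}\,\frac{m}{t^{3-2s}}\Big).
\]
By \eqref{pair} this function has a simple zero at $t=d$. The implicit function theorem yields a zero $t(\ve)=d+O(\ve)$ of $r(\ve,\cdot)$, which is \eqref{reduced}. The parities of $\Theta_\ve$ follow from Proposition~\ref{prop-many}(iii).
\end{proof}

\section{Proofs of Propositions~\ref{prop-one} and \ref{prop-many}}\label{sec-props}

\begin{proof}[Proof of Proposition~\ref{prop-one}]
Fix $r_1\in(r_0,1)$. If $v$ is close to $U$ in $E$, then $v<U(r_0)$ for $r_1\le|y|\le1$, so $f(v)$ vanishes there and extends by zero to a $C^1$ function on $\R^2$. Convolution with $G$ is bounded from the space of such functions into $E$, and composition with a smooth function is a $C^1$ map of $E$. Therefore
\[
\Phi(\phi,h,a)=v+h(v)+a\cdot y-G*f(v),\qquad v=U+\phi,
\]
is a $C^1$ map from a neighbourhood of $0$ in $N^\perp\times\mathcal Z\times\R^2$ to $E$. We have $\Phi(0)=0$, and $D\Phi(0)=\mathcal L$ is an isomorphism by Lemma~\ref{lem-iso}. By the inverse function theorem, for $g$ in a small ball $\mathcal O$ the equation $\Phi(\phi,h,a)=g$, which is \eqref{key}, has a unique small solution, and this solution is $C^1$ in $g$.

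Set $\omega[g]=f(v)$. Then $\omega[0]=\omega$, and (i) holds if $\mathcal O$ is small. Since $h$ is small, $t\mapsto t+h(t)$ has positive derivative on a fixed compact interval containing the range of $v$. Let $F$ be a smooth extension of $f\circ(\mathrm{id}+h)^{-1}$ from the image of that interval to $\R$. Then $f(v)=F(v+h(v))$, and (ii) follows from \eqref{key}.

Finally, $U$, $N^\perp$ and the norm of $E$ are invariant under $O(2)$. So $(\phi\circ Q,h,Q^{-1}a)$ is the small solution for the datum $g\circ Q$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-many}]
Given $\bg=(g_1,\dots,g_k)\in\mathcal O^k$, define $H_j$ by \eqref{H} with $\omega_i=\omega[g_i]$. Consider the system
\begin{equation}\label{fixed}
g_j=T_j(\ve,\bb,\bg),\qquad j=1,\dots,k,
\end{equation}
where
\[
\begin{aligned}
T_j(\ve,\bb,\bg)(y)&=\frac{|\ve|^{2-2s}}{m_j}\big(H_j(b_j+\ve y)-H_j(b_j)\big)\\
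&=\frac{\ve|\ve|^{2-2s}}{m_j}\int_0^1y\cdot(\nabla H_j)(b_j+t\ve y)\,dt .
\end{aligned}
\]
For $(\ve,\bb)$ near $(0,\bb^0)$, the kernel $G$ is evaluated here only away from its singularity, and it is integrated against functions that are $C^1$ in $\bg$. So the last integral is a $C^1$ function of $(\ve,\bb,\bg)$ with values in $E$. The factor $\ve|\ve|^{2-2s}$ is $C^1$ and vanishes at $\ve=0$, where \eqref{fixed} is simply $\bg=0$. By the implicit function theorem, \eqref{fixed} has a unique small solution $\bg(\ve,\bb)$. It is of class $C^1$, and \eqref{fixed} shows that it is $O(|\ve|^{3-2s})$. This gives the estimate in (i).

For $\ve>0$, the homogeneity of $G$ and \eqref{fixed} give
\[
\frac{\ve^{2-2s}}{m_j}(\Psi+P)(b_j+\ve y)=G*\omega_j(y)+g_j(y)+\text{constant},\qquad y\in B .
\]
So Proposition~\ref{prop-one}(ii), written in the variable $x=b_j+\ve y$, is \eqref{relaxed}. This completes (i).

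By \eqref{R}, the function $\bR$ is $C^1$ for the same reason as above. At $\ve=0$ we have $\omega_j=\omega$ and $\int\omega=1$, so
\[
R_j(0,\bb)=m_j\nabla P(b_j)+\sum_{i\ne j}m_im_j\nabla G(b_j-b_i)=\nabla_{b_j}\W(\bb).
\]
This is (ii).

For (iii), let $\bb\in S_\Sigma$ and $(Q,\chi,\sigma)\in\Sigma$. Define $\tilde\bg$ by $\tilde g_{\sigma(j)}=g_j\circ Q^{-1}$. By Proposition~\ref{prop-one}(iii) and \eqref{H}, the corresponding potentials satisfy $\tilde H_{\sigma(j)}\circ Q=\chi H_j$. Since $m_{\sigma(j)}=\chi m_j$, it follows that $\tilde\bg$ also solves \eqref{fixed}. By uniqueness $\tilde\bg=\bg$, and hence
\[
\omega_{\sigma(j)}\circ Q=\omega_j,\qquad H_{\sigma(j)}\circ Q=\chi H_j .
\]
Inserting this in \eqref{ansatz} and \eqref{R}, we find $\Theta\circ Q=\chi\Theta$ and $R_{\sigma(j)}=QR_j$.
\end{proof}

\section{Proofs of Theorems~\ref{thm-polygon}--\ref{thm-general}}\label{sec-rest}

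In each case it only remains to solve \eqref{reduced}.

\begin{proof}[Proof of Theorem~\ref{thm-sym}]
By Proposition~\ref{prop-many}, $\bR(\ve,\cdot)$ maps a neighbourhood of $\bb^0$ in $S_\Sigma$ into $S_\Sigma$, and $\bR(0,\bb^0)=0$. Its derivative in $\bb$ at $(0,\bb^0)$ is the restriction of $D^2\W(\bb^0)$ to $S_\Sigma$. This map is injective, hence an automorphism of $S_\Sigma$. The implicit function theorem gives \eqref{reduced} with $\bb(\ve)\in S_\Sigma$, and Proposition~\ref{prop-many}(iii) gives the symmetries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-polygon}]
Let $\Sigma$ be the dihedral group of the polygon, with $\chi=1$ and the induced permutations of the vertices. Then $S_\Sigma=\R\,\bb^0$. For $t>0$ we have $\W(t\bb^0)=\beta_1t^2+\beta_2t^{2s-2}$, where $\beta_1=\frac12km\alpha\rho^2>0$ and $\beta_2>0$. The second derivative of this function is positive, so Theorem~\ref{thm-sym} applies.
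\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
The vector $\tau=(X(b_1^0),\dots,X(b_k^0))$ is nonzero because $k\ge2$. By the invariance of $\W$ under the flow of $X$, it lies in the kernel of $D^2\W(\bb^0)$, and so it spans this kernel. Being symmetric, $D^2\W(\bb^0)$ is an automorphism of the hyperplane $M\subset\R^{2k}$ orthogonal to $\tau$. Apply the implicit function theorem to the orthogonal projection of $\bR$ on $M$, with $\bb\in\bb^0+M$. We obtain $\bb(\ve)=\bb^0+O(\ve)$ such that
\[
\bR(\ve,\bb(\ve))=\lambda(\ve)\,\tau
\]
for some $\lambda(\ve)\in\R$. For $\ve>0$, identity \eqref{noether} now reads
\[
\lambda(\ve)\sum_{j=1}^kX(b_j^0)\cdot X(\bar b_j)=0 .
\]
As $\ve\to0$ we have $\bar b_j\to b_j^0$, so the sum tends to $|\tau|^2>0$. Hence $\lambda(\ve)=0$ for small $\ve$, which is \eqref{reduced}.
\end{proof}

\end{document}
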